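\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Sharp expansion for space-dependent damping]{Sharp asymptotic expansion of every order for the wave equation with space-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation with a damping coefficient comparable to $\lr{x}^{-\alpha}$, $0\le\alpha<1$. Sobajima and Wakasugi expanded its solutions in parabolic profiles, up to an order limited by $\alpha$ and the dimension. We prove that the expansion holds to every order in every dimension, for measurable damping, arbitrary open sets and weighted $L^2$ data. In their setting we determine the exact order of the remainder for every polynomial weight, and we identify its self-similar leading term. For compactly supported data, a number of profiles proportional to $t^{1-\alpha}$ leaves an error $e^{-ct^{1-\alpha}}$, which is optimal apart from the value of $c$. The proof combines finite propagation speed with weighted estimates for the parabolic resolvent.
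\end{abstract}

\keywords{damped wave equation, diffusion phenomenon, asymptotic expansion, optimal decay}
\subjclass[2020]{35L20; 35C20; 35B40}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem and background}
Let $N\ge1$ and let $\Omega\subset\R^N$ be a nonempty open set. This paper concerns the large time behavior of the solution of
\begin{equation}\label{dw}
\begin{cases}
\pa_t^2u-\Delta u+a(x)\pa_tu=0,&x\in\Omega,\ t>0,\\
u(x,t)=0,&x\in\pa\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad\pa_tu(x,0)=u_1(x),&x\in\Omega.
\end{cases}
\end{equation}
Throughout, $a$ is a measurable function on $\R^N$ such that
\begin{equation}\label{A}\tag{A}
a_1\lr{x}^{-\alpha}\le a(x)\le a_2\lr{x}^{-\alpha},\qquad 0\le\alpha<1,\quad a_1,a_2>0.
\end{equation}
For lower bounds we also assume
\begin{equation}\label{S}\tag{S}
\begin{gathered}
\Omega=\R^N,\text{ or $N\ge2$ and $\Omega$ is a smooth exterior domain;}\\
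\lim_{|x|\to\infty}|x|^\alpha a(x)=a_0>0.
\end{gathered}
\end{equation}

For constant damping, the parabolic decay rates go back to Matsumura \cite{Ma}. Ikehata \cite{Ik} compared $u$ with the heat flow in exterior domains, and Chill and Haraux \cite{CH} found the optimal abstract form of this comparison. Expansions of every order for $u''+Au+u'=0$ are due to Sobajima \cite{So21,So24}. In two-dimensional exterior domains the decay gains a logarithm; see \cite{GS} for the heat equation and \cite{ISTW,So24} for constant damping. Noncommuting coefficients were studied by Radu, Todorova and Yordanov \cite{RTY} and, through resolvents, by Nishiyama \cite{Ni}, whose abstract theorem assumes uniformly positive damping. More recently, Arnal, Gerhat, Royer and Siegl \cite{AGRS} obtained decay rates for rough unbounded damping. Kr\'ol, Latushkin and Tomilov \cite{KLT} allowed degenerate damping and compared $u$ with a single parabolic orbit, with errors $t^{-1}$ and $t^{-2}$.

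For damping of size $\lr{x}^{-\alpha}$, Todorova and Yordanov \cite{TY} proved the expected decay up to an arbitrarily small power of $t$. The first asymptotic profile was found in \cite{Wa,SW16,SW21}. It is the solution of the Dirichlet problem
\begin{equation}\label{V0}
a\pa_tV_0-\Delta V_0=0,\qquad V_0(0)=u_0+a^{-1}u_1.
\end{equation}
The work closest to ours is that of Sobajima and Wakasugi \cite{SW}. They introduced the further profiles $\tV_j=\pa_t^jV_j$, where $V_j$ solves the Dirichlet problem
\begin{equation}\label{Vj}
a\pa_tV_j-\Delta V_j=-\pa_tV_{j-1},\qquad V_j(0)=-(-a)^{-j-1}u_1\qquad(j\ge1).
\end{equation}
Write
\[
\cR_n(t)=u(t)-\sum_{j=0}^n\tV_j(t),\qquad \kappa=\frac{2(1-\alpha)}{2-\alpha},\qquad m_*=\frac N2-\alpha.
\]
After the substitution $2m=(2-\alpha)\lambda-\alpha$, Theorem 1.1 of \cite{SW} states that
\begin{equation}\label{old}
\|\cR_n(t)\|_{L^2}\le C(1+t)^{-\frac m{2-\alpha}-(n+\frac12)\kappa}\qquad\text{if }\ (n+\tfrac12)\alpha\le m<m_*.
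\end{equation}
It assumes \eqref{S}, a smooth coefficient $a$, and data with many derivatives and a large weight. Above all it assumes $n+1<\frac{N-\alpha}{2\alpha}$. Thus only finitely many terms are available when $\alpha>0$. For $N=3$ and $\alpha\ge3/5$, even $\tV_1$ is out of reach.

We remove the restriction on $n$ and replace \eqref{old} by the exact rate.

\subsection{Main results}
For $U=(u_0,u_1)$ put
\[
\|U\|_m=\|\lr{x}^mu_0\|_{L^2}+\|\lr{x}^{m+\alpha}u_1\|_{L^2}.
\]
Section 3 explains the meaning of $u$ and $\tV_j$ for such data. Let $\ell=\ell(t)=t^{1/(2-\alpha)}$ be the diffusion length. Set $h(r)=\log(2+r)$ if $N=2$ and $\R^2\setminus\Omega$ has an interior point, and $h\equiv1$ otherwise. Define
\[
d_m(t)=\begin{cases}
\ell^{-m},&m<m_*,\\
\ell^{-m_*}\sqrt{\log(2+t)},&m=m_*,\\
\ell^{-m_*}/h(\ell),&m>m_*.
\end{cases}
\]
When $\alpha=0$, the expression $t^{-m/\alpha}$ is to be read as $0$.

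\begin{theorem}\label{T1}
Assume \eqref{A}. Let $n\ge0$ be any integer and let $m\ge n\alpha$. There is $C>0$ such that, for $t\ge1$,
\begin{align}
\|\tV_j(t)\|_{L^2}&\le Ct^{-j\kappa}d_m(t)\|U\|_m\qquad(0\le j\le n),\label{T1a}\\
\|\cR_n(t)\|_{L^2}&\le C\big(t^{-(n+1)\kappa}d_m(t)+t^{-m/\alpha}\big)\|U\|_m.\label{T1b}
\end{align}
\end{theorem}

\begin{remark}\label{rem}
For $\alpha>0$ we have $\frac m\alpha=\frac m{2-\alpha}+\frac m\alpha\kappa$. Hence \eqref{T1b} contains \eqref{old}, and the term $t^{-m/\alpha}$ can be dropped once $m\ge(n+1)\alpha$. If also $m>m_*$, then
\begin{equation}\label{best}
\|\cR_n(t)\|_{L^2}\le\frac{C}{h(\ell)}\,t^{-\frac{N-2\alpha}{2(2-\alpha)}-(n+1)\frac{2(1-\alpha)}{2-\alpha}}\|U\|_m.
\end{equation}
Even where \eqref{old} applies, this gains more than the factor $t^{-\kappa/2}$.
\end{remark}

The second theorem shows that no part of \eqref{T1b} can be improved. Let $E_{n,m}(t)$ be the supremum of $\|\cR_n(t)\|_{L^2}$ over compactly supported data with $\|U\|_m=1$. Under \eqref{S}, let $h_\Omega$ be the positive harmonic function on $\Omega$ which vanishes on $\pa\Omega$ and satisfies $h_\Omega(x)/h(|x|)\to1$ as $|x|\to\infty$. Thus $h_{\R^N}=1$. Put
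\[
\theta_1=\int_\Omega(au_0+u_1)h_\Omega\,dx,\qquad
\theta_0=\begin{cases}\int_\Omega u_0h_\Omega\,dx,&\alpha=0,\\0,&\alpha>0.\end{cases}
\]
In Section 7 we construct self-similar functions $F_j(x,t)$, depending only on $N,\alpha,a_0$, and we set $P_j=\theta_1F_j+\theta_0\pa_tF_{j-1}$ with $F_{-1}=0$.

\begin{theorem}\label{T2}
Assume \eqref{A} and \eqref{S}, and let $n\ge0$.
\begin{itemize}
\item[(i)] If $m\ge n\alpha$, then $E_{n,m}(t)\sim t^{-(n+1)\kappa}d_m(t)+t^{-m/\alpha}$ for all large $t$.
\item[(ii)] If $0\le m<n\alpha$, then $E_{n,m}(t)=\infty$ for every $t>0$.
\item[(iii)] If $m\ge(n+1)\alpha$, $m>m_*$ and $\|U\|_m<\infty$, then
\[
\|\cR_n(t)-h(\ell)^{-1}P_{n+1}(t)\|_{L^2(\R^N)}=o\big(t^{-(n+1)\kappa}d_m(t)\big)\qquad(t\to\infty).
\]
Consequently $t^{(n+1)\kappa}d_m(t)^{-1}\|\cR_n(t)\|_{L^2}\to\|P_{n+1}(1)\|_{L^2}$. This limit is positive whenever $\theta_1\ne0$.
\end{itemize}
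\end{theorem}

Finally, the number of terms may grow with time.

\begin{theorem}\label{T3}
Assume \eqref{A}. There are $\ep,c,C>0$ such that, for all large $t$ and all $U$ supported in $\{|x|\le t\}$,
\[
\|\cR_{n(t)}(t)\|_{L^2}\le Ce^{-ct^{1-\alpha}}\|U\|_0,\qquad n(t)=\lfloor\ep t^{1-\alpha}\rfloor.
\]
If \eqref{S} holds, there are a ball $B\subset\Omega$ and $c',C'>0$ with the following property. For all $t\ge1$ and $n\ge0$, some $U$ supported in $B$ with $\|U\|_0=1$ satisfies $\|\cR_n(t)\|_{L^2}\ge c'e^{-C't^{1-\alpha}}$.
\end{theorem}

We do not treat damping which grows at infinity or vanishes on an open set, and we do not claim the lower bounds without \eqref{S}.

\subsection{Outline of the strategy}
The profiles of \cite{SW} are the inverse Laplace transforms of the terms of the formal series
\[
(-\Delta+za+z^2)^{-1}=\sum_{j\ge0}(-z^2)^j(-\Delta+za)^{-j-1}.
\]
If $\inf a>0$, the series converges for small $z$ in a sector, and one can shift the contour, as in the resolvent approach of \cite{Ni}. Here $\inf a=0$ when $\alpha>0$. However, up to time $t$ a wave issued from $|x|\le L$, with $L\ge t$, meets only damping of size at least $\mu\sim L^{-\alpha}$. We may therefore replace $a$ by $\max\{a,\mu\}$. This does not change the wave, and it changes the profiles very little. It gives an expansion to any order in the parameter $(\mu t)^{-1}$.

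The sharp size of each profile is found separately, by rescaling and duality. We use no supersolution weights, which are the source of the upper bound on $\lambda$ in \cite{SW}.

Several tools are classical. These are conjugation by weights \cite{Ag}, the Plancherel argument behind the Gearhart--Pr\"uss theorem \cite{Pr}, geometric optics \cite{Ra}, and the rescaling method for parabolic asymptotics (see \cite{DR} for exterior domains).

\subsection{Organization of the paper}
Section 2 collects resolvent and elliptic estimates, and Section 3 identifies the profiles. Sections 4 and 5 contain the parabolic and the hyperbolic estimates. The upper bounds are proved in Section 6 and their optimality in Section 7.

\subsection{Notation}
We write $\lr{x}=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}$, $\|\cdot\|=\|\cdot\|_{L^2(\R^N)}$ and $(v,w)=\int vw\,dx$, without complex conjugation. Functions on an open set are extended by zero. The space $H^{k,s}$ consists of the functions whose derivatives up to order $k$ belong to $\lr{x}^{-s}L^2(\R^N)$. The relation $X\sim Y$ means $C^{-1}Y\le X\le CY$. We always put
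\[
f=au_0+u_1,
\]
so that $\|\lr{x}^{m+\alpha}f\|\le C\|U\|_m$. Note that $\ell^\alpha/t=\ell^2/t^2=t^{-\kappa}$.

When $h\not\equiv1$, we assume that $\overline{B_{r_0}}\cap\Omega=\emptyset$ for some $r_0\in(0,1/2]$. This is achieved by a translation. It changes only the constants in Theorems \ref{T1} and \ref{T2}, and changes $P_j(t)$ by $o(\|P_j(t)\|)$. The function $h$ plays no role in Theorem \ref{T3}.

\section{Preliminaries}

\subsection{Weighted resolvent estimates}
We call a pair $(b,\cO)$ \emph{admissible} if $\cO\subset\R^N$ is open and $b$ is measurable with
\[
c_1\lr{x}^{-\alpha}\le b(x)\le c_2(1+|x|^{-\alpha})
\]
for some $c_1,c_2>0$. Let $\cV$ be the completion of $C_0^\infty(\cO)$ in the norm $(\|\nabla v\|^2+\|b^{1/2}v\|^2)^{1/2}$. Since $\alpha<1$, we have $\|b^{1/2}v\|\le C\|v\|_{H^1}$, so $H^1_0(\cO)\subset\cV$.

Let $\Sigma=\{z\ne0:|\arg z|\le3\pi/4\}$. As $\cos(3\pi/8)>3/8$,
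\begin{equation}\label{coer}
\big|\,\|\nabla v\|^2+z\|b^{1/2}v\|^2\big|\ge\tfrac38\big(\|\nabla v\|^2+|z|\,\|b^{1/2}v\|^2\big)\qquad(z\in\Sigma).
\end{equation}
For compactly supported $\phi\in L^2$, the Lax--Milgram theorem gives a unique solution $v=R_b(z)\phi\in\cV$ of $-\Delta v+zbv=\phi$ in $\cO$. It is holomorphic in $z$, and $R_b(z)$ is symmetric for the pairing $(\cdot,\cdot)$.

\begin{lemma}\label{res}
Let $L,\mu>0$ and $p(x)=\max\{1,|x|/L\}$, and suppose $b\ge\mu p^{-\alpha}$. If $s\in\R$, $z\in\Sigma$ and $8|s+\alpha/2|\le L\sqrt{\mu|z|}$, then
\[
\|p^sR_b(z)\phi\|\le\frac5{\mu|z|}\|p^{s+\alpha}\phi\|,\qquad
\|p^s\nabla R_b(z)\phi\|\le\frac6{\sqrt{\mu|z|}}\|p^{s+\alpha}\phi\|.
\]
\end{lemma}

\begin{proof}
Let $k>1$, $\psi=(s+\alpha/2)\log\min\{p,k\}$ and $v=e^\psi R_b(z)\phi$. Then
\[
|\nabla\psi|^2\le(s+\alpha/2)^2L^{-2}p^{-2}\le|z|b/64.
\]
Testing the equation with $e^\psi\bar v$ gives
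\[
\|\nabla v\|^2+z\|b^{1/2}v\|^2-\|v\nabla\psi\|^2+2i\im\int\bar v\,\nabla\psi\cdot\nabla v\,dx=\int e^\psi\phi\bar v\,dx.
\]
Put $X^2=\|\nabla v\|^2+|z|\,\|b^{1/2}v\|^2$. The third and fourth terms have total modulus at most $(\frac1{64}+\frac18)X^2$. Since $\frac38-\frac9{64}>\frac15$, \eqref{coer} yields
\[
X\le5|z|^{-1/2}\|b^{-1/2}e^\psi\phi\|.
\]
Moreover $\|e^\psi\nabla R_b(z)\phi\|\le\frac98X$. Let $k\to\infty$ and use $b\ge\mu p^{-\alpha}$.
\end{proof}

Because $\lr{x}\le\lr{L}p(x)$, we may always take $\mu=c_1\lr{L}^{-\alpha}$, and then $L\sqrt\mu\to\infty$ as $L\to\infty$. So for every $s\in\R$ and $r>0$, $R_b(z)$ extends by density to an operator $H^{0,s+\alpha}\to H^{1,s}$, bounded uniformly for $z\in\Sigma$ with $|z|\ge r$. The bound depends only on $N,\alpha,c_1,s,r$.

\subsection{Parabolic solution operators}
Let $\Gamma_r$ be the boundary of $\{z\in\Sigma:|z|\ge r\}$, oriented upwards. For $t>0$ and $j,k\ge0$ define
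\begin{equation}\label{W}
W_j^{(k)}(t)=\frac1{2\pi i}\int_{\Gamma_r}e^{zt}z^k(-z^2)^jR_b(z)^{j+1}\,dz,\qquad W_{-1}^{(k)}=0.
\end{equation}
The integral does not depend on $r$, and it is the $k$-th time derivative of $W_j=W_j^{(0)}$. These operators are symmetric and preserve real functions. By Lemma \ref{res},
\begin{equation}\label{Wb}
\|W_j^{(k)}(t)g\|_{H^{1,s}}\le C\|g\|_{H^{0,s+(j+1)\alpha}}\qquad(s\in\R),
\end{equation}
where $C$ depends only on $N,\alpha,c_1,s,j,k,t$. Also $\chi W_j^{(k)}(t)g\in H_0^1(\cO)$ for all $\chi\in C_0^\infty(\R^N)$. From $\Delta R_b=zbR_b-1$ and $\int_{\Gamma_r}e^{zt}z^k\,dz=0$ we get
\begin{equation}\label{rec}
\Delta W_j^{(k)}(t)g=bW_j^{(k+1)}(t)g+W_{j-1}^{(k+2)}(t)g\quad\text{in }\cO.
\end{equation}

Given $x_0$, $\lambda>0$ and $t>0$, let $W_{j,*}^{(k)}$ be the operators of the pair
\[
b_*(y)=\lambda^2t^{-1}b(x_0+\lambda y),\qquad\cO_*=(\cO-x_0)/\lambda.
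\]
A change of variables in \eqref{W} gives
\begin{equation}\label{sc}
\Big[W_j^{(k)}(t)\,g\Big(\frac{\cdot-x_0}\lambda\Big)\Big](x_0+\lambda y)=t^{-k-1-2j}\lambda^{2j+2}\,[W_{j,*}^{(k)}(1)g](y).
\end{equation}

\begin{lemma}\label{stab}
Let $(b_i,\cO_i)$ and $(b,\R^N)$ be admissible with a common $c_1$, and let $b_i\to b$ in $L^N_{\rm loc}(\R^N)$. If $N=1$, suppose $\cO_i=\R$. If $N\ge2$, suppose that each compact subset of $\R^N\setminus\{0\}$ lies in $\cO_i$ for large $i$. Then the operators $W_j^{(k)}(1):H^{0,s+(j+1)\alpha}\to H^{0,s}$ of $(b_i,\cO_i)$ converge strongly to those of $(b,\R^N)$.
\end{lemma}

\begin{proof}
Fix $z\in\Sigma$ and a compactly supported $\phi\in L^2$. The functions $R_{b_i}(z)\phi$ are bounded in every $H^{1,s}$. Hence they are relatively compact in every $H^{0,s}$, and in $L^\infty_{\rm loc}$ if $N=1$. Any limit $v\in H^1(\R^N)$ solves $-\Delta v+zbv=\phi$ in $\R$ if $N=1$, and in $\R^N\setminus\{0\}$ if $N\ge2$. In the latter case $C_0^\infty(\R^N\setminus\{0\})$ is dense in $H^1(\R^N)$. So $v=R_b(z)\phi$ in both cases.

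By the uniform bounds, $R_{b_i}(z)\to R_b(z)$ strongly from $H^{0,s+\alpha}$ to $H^{0,s}$ for every $s$. Take powers and use dominated convergence in \eqref{W}.
\end{proof}

\subsection{Elliptic comparison}
We use Kato's inequality in the following standard form. Let $w$ be real with $\chi w\in H_0^1(\cO)$ for all $\chi\in C_0^\infty(\R^N)$, and let $\Delta w=F$ in $\cO$ with $F\in L^1_{\rm loc}(\R^N)$. Then
\begin{equation}\label{kato}
-\Delta|w|\le|F|\,\one_\cO\quad\text{in }\mathcal D'(\R^N).
\end{equation}
To see this, test with $\chi w(w^2+\ep)^{-1/2}$, where $\chi\ge0$, and let $\ep\to0$.

\begin{lemma}\label{bar}
Let $L\ge1$, $\eta\ge0$, and let $0\le v\in H^1(B_L)$ vanish outside $\Omega$. Suppose $v\le\eta$ on $\pa B_L$ and $-\Delta v\le\eta L^{\alpha-2}|x|^{-\alpha}$ in $B_L$. Then $v\le C\eta\,h(|x|)/h(L)$ in $B_L$, with $C$ independent of $L,\eta,v$.
\end{lemma}

\begin{proof}
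We have $\Delta|x|^{2-\alpha}=c|x|^{-\alpha}$ with $c=(2-\alpha)(N-\alpha)>0$. If $h\equiv1$, the weak maximum principle bounds $v$ by $\eta+c^{-1}\eta(1-|x/L|^{2-\alpha})$. Otherwise $v=0$ on $B_{r_0}$, and on $r_0<|x|<L$ the same principle bounds $v$ by
\[
\eta(1+c^{-1})\frac{\log(|x|/r_0)}{\log(L/r_0)}-c^{-1}\eta L^{\alpha-2}\big(|x|^{2-\alpha}-r_0^{2-\alpha}\big).\qedhere
\]
\end{proof}

\section{The solution and the profiles}

\subsection{The damped wave equation}
For $\phi\in L^2(\Omega)$, let $S(t)\phi$ be the finite energy solution of \eqref{dw} with data $(0,\phi)$. The energy identity gives
\begin{equation}\label{en}
\|S'(t)\phi\|\le\|\phi\|,\quad\|S(t)\phi\|\le t\|\phi\|,\quad
2\int_0^\infty\|a^{1/2}S'(t)\phi\|^2dt\le\|\phi\|^2.
\end{equation}
Moreover $\supp S(t)\phi\subset\supp\phi+\overline{B_t}$. These standard facts hold for every open set and every bounded measurable nonnegative damping. For $U\in H_0^1(\Omega)\times L^2(\Omega)$ the solution of \eqref{dw} is
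\begin{equation}\label{u}
u(t)=S(t)f+S'(t)u_0.
\end{equation}
For $U\in L^2(\Omega)\times L^2(\Omega)$ we define $u$ by \eqref{u}, which is the unique continuous extension.

\subsection{Identification of the profiles}
From now on $W_j^{(k)}$ refers to the pair $(a,\Omega)$ unless stated otherwise. For the regular data of \cite{SW}, take Laplace transforms in \eqref{V0} and \eqref{Vj}. The quantity $aV_j(0)+V_{j-1}(0)$ equals $u_0$ for $j=1$ and vanishes for $j\ge2$. With $R=R_a(z)$ we therefore find
\[
\widehat V_0=Rf,\qquad\widehat V_1=R(u_0-z\widehat V_0),\qquad\widehat V_j=-zR\widehat V_{j-1}\quad(j\ge2).
\]
Hence $z^j\widehat V_j=Y_j^a(z)$, where
\begin{equation}\label{Y}
Y_j^b(z)=(-z^2)^jR_b(z)^{j+1}f+z(-z^2)^{j-1}R_b(z)^ju_0,
\end{equation}
and the last term is omitted for $j=0$. Inverting along $\Gamma_r$ and differentiating $j$ times, we obtain
\begin{equation}\label{tV}
\tV_j(t)=\frac1{2\pi i}\int_{\Gamma_r}e^{zt}Y_j^a(z)\,dz=W_j(t)f+W_{j-1}^{(1)}(t)u_0\qquad(t>0).
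\end{equation}
We take \eqref{tV} as the definition for general data. By \eqref{Wb}, $\tV_j(t)\in L^2$ whenever $\|U\|_{j\alpha}<\infty$.

\section{Estimates for the parabolic profiles}
Let $W_{j,\ell}^{(k)}$ be the operators of the pair $(a_\ell,\Omega/\ell)$, where $a_\ell(y)=\ell^\alpha a(\ell y)$. With $x_0=0$ and $\lambda=\ell$, formula \eqref{sc} reads
\begin{equation}\label{sc2}
[W_j^{(k)}(t)\,g(\cdot/\ell)](x)=t^{-k-j\kappa}\ell^\alpha\,[W_{j,\ell}^{(k)}(1)g](x/\ell).
\end{equation}
For $\ell\ge1$, the coefficient $b=a_\ell$ satisfies
\begin{equation}\label{B}
a_1\lr{y}^{-\alpha}\le b(y)\le a_2|y|^{-\alpha}.
\end{equation}

\begin{lemma}\label{sup}
Let $(b,\cO)$ satisfy \eqref{B}. Let $g$ be real with $\|g\|\le1$, and let $w_{jk}=W_j^{(k)}(1)g$ for this pair. For every $\rho>0$,
\[
|w_{jk}|\le C,\qquad|\Delta w_{jk}|\le C|y|^{-\alpha}\qquad\text{in }\cO\cap B_\rho,
\]
where $C$ depends only on $N,\alpha,a_1,a_2,j,k,\rho$.
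\end{lemma}

\begin{proof}
By \eqref{rec}, the second bound follows from the first. By \eqref{Wb}, each $w_{jk}$ is bounded in $H^1_{\rm loc}$. This settles $N=1$.

Let $N\ge2$. Let $K\ge0$ be the radial solution of $-\Delta K=\delta_0-|B_1|^{-1}\one_{B_1}$ supported in $\overline{B_1}$. It has the singularity of the fundamental solution, so $K\in L^q$ with $1/q=1-3/(2N)$. By \eqref{kato} and \eqref{rec},
\[
|w_{jk}|\le|B_1|^{-1}\one_{B_1}*|w_{jk}|+K*\big(a_2|y|^{-\alpha}|w_{j,k+1}|+|w_{j-1,k+2}|\big).
\]
Suppose every $w_{jk}$ is bounded in $L^{2N/i}_{\rm loc}$ for some $i\in\{1,\dots,N\}$. This is true for $i=N$. Since $|y|^{-\alpha}\in L^N_{\rm loc}$, the bracket is bounded in $L^{2N/(i+2)}_{\rm loc}$. Young's inequality then bounds every $w_{jk}$ in $L^{2N/(i-1)}_{\rm loc}$. After $N$ steps we reach $L^\infty_{\rm loc}$.
\end{proof}

\begin{proposition}\label{prof}
For all $j\ge0$, $m\ge0$ and $t\ge1$,
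\begin{equation}\label{pb}
\|\tV_j(t)\|\le Ct^{-j\kappa}d_m(t)\|\one_{B_\ell}U\|_m+Ct^{-j}\|\one_{\R^N\setminus B_\ell}U\|_{j\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
If $\phi$ vanishes in $B_\ell$, then \eqref{sc2} and \eqref{Wb} with $s=0$ give
\begin{equation}\label{out}
\|W_j^{(k)}(t)\phi\|\le Ct^{-k-j\kappa}\ell^\alpha\big\||x/\ell|^{(j+1)\alpha}\phi\big\|=Ct^{-k-j}\big\||x|^{(j+1)\alpha}\phi\big\|.
\end{equation}
Now let $\phi$ vanish outside $B_\ell$. Take a real $g$ with $\|g\|=1$ and put $w=W_{j,\ell}^{(k)}(1)g$. By symmetry and \eqref{sc2},
\begin{equation}\label{dual}
\big(W_j^{(k)}(t)\phi,\ \ell^{-N/2}g(\cdot/\ell)\big)=t^{-k-j\kappa}\ell^{-m_*}\big(\phi,\,w(\cdot/\ell)\big).
\end{equation}
Lemma \ref{sup} and \eqref{kato} allow us to apply Lemma \ref{bar} to $|w(\cdot/\ell)|$ with $L=\ell$. Thus $|w(x/\ell)|\le Ch(|x|)/h(\ell)$ in $B_\ell$, and
\begin{equation}\label{in}
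\|W_j^{(k)}(t)\phi\|\le Ct^{-k-j\kappa}\frac{\ell^{-m_*}}{h(\ell)}\int_{B_\ell}h(|x|)|\phi|\,dx.
\end{equation}
Integration in polar coordinates shows that
\begin{equation}\label{dm}
\frac{\ell^{-m_*}}{h(\ell)}\big\|\lr{x}^{-m-\alpha}h(|x|)\big\|_{L^2(B_\ell)}\sim d_m(t).
\end{equation}
Apply \eqref{out} and \eqref{in} to the two terms of \eqref{tV}. For the term with $u_0$, observe that $t^{-1-(j-1)\kappa}=t^{-j\kappa}\ell^{-\alpha}$ and that $\ell^{-\alpha}\le C\lr{x}^{-\alpha}$ in $B_\ell$. The Schwarz inequality and \eqref{dm} now give \eqref{pb}.
\end{proof}

Since $\ell^{-m}\le Cd_m(t)$, we have
\begin{equation}\label{pb2}
\|\tV_j(t)\|\le Ct^{-j\kappa}d_m(t)\|U\|_m\qquad\text{if }m\ge j\alpha.
\end{equation}
This proves \eqref{T1a}.

\section{Estimates for the damped wave equation}
In this section all constants are absolute, $M\ge1$ is an integer, and
\[
I=\|u_0\|+\mu^{-1}\|f\|.
\]
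We use the contour $\Gamma=\Gamma_{M/t}$, for which
\begin{equation}\label{gam}
\int_\Gamma|e^{zt}|\Big(\frac{|z|t}M\Big)^M\frac{|dz|}{|z|}\le\frac{3\pi}2e^M+2\Big(\frac{\sqrt2}M\Big)^M(M-1)!\le C^M.
\end{equation}

\subsection{Uniformly positive damping}

\begin{lemma}\label{pos}
Let $b$ be bounded and measurable with $b\ge\mu>0$. Let $u$ and $\tV_j^b$ be given by \eqref{u} and \eqref{tV} with $b$ in place of $a$. If $\mu t\ge2^{10}M$, then
\[
\Big\|u(t)-\sum_{j<M}\tV_j^b(t)\Big\|\le\Big(\frac{CM}{\mu t}\Big)^MI.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\mu/10$, $\|v\|_b=\|b^{1/2}v\|$, and $T(z)=(-\Delta+zb+z^2)^{-1}$ with the Dirichlet condition. For $\re z>0$, the Laplace transform of $u$ is $T(z)(f+zu_0)$.

\textbf{Step 1: low frequencies.}
By \eqref{coer}, $\|R_b(z)\|_{L^2\to L^2}\le3/(\mu|z|)$ on $\Sigma$. Hence
\begin{equation}\label{Yb}
\|Y_j^b(z)\|\le3I|z|^{-1}(3|z|/\mu)^j\qquad(z\in\Sigma).
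\end{equation}
For $z\in\Sigma$ with $|z|\le\mu/6$, the operator $T(z)$ exists as a Neumann series, and $T(z)(f+zu_0)=\sum_{j\ge0}Y_j^b(z)$. Therefore
\begin{equation}\label{neu}
\Big\|T(z)(f+zu_0)-\sum_{j<M}Y_j^b(z)\Big\|\le6I|z|^{-1}(3|z|/\mu)^M.
\end{equation}

\textbf{Step 2: high frequencies.}
Let $\Pi=\{|\re z|\le\sigma\le|\im z|\}$ and write $\tau=\im z$. The imaginary part of the quadratic form of $-\Delta+zb+z^2$ is $\tau\int(b+2\re z)|v|^2dx$. On $\Pi$ its modulus is at least $\frac45|\tau|\,\|v\|_b^2$. Together with the real part, this makes the form coercive on $H_0^1(\Omega)$. Thus $T(z)$ is holomorphic near $\Pi$, and
\[
\|T(z)\phi\|_b\le2|z|^{-1}\|b^{-1/2}\phi\|\qquad(z\in\Pi).
\]
For $z\in\Pi$ and $z'=\sigma+i\tau$ we have
\begin{gather*}
T(z)=T(z')+(z'-z)T(z)(b+z+z')T(z'),\\
\|b^{-1/2}(b+z+z')v\|\le C\mu^{-1}|z|\,\|v\|_b.
\end{gather*}
Since $|z'-z|\le2\sigma$, it follows that
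\begin{equation}\label{Q}
\|zT(z)\phi\|_b\le CQ_\phi(\tau),\qquad Q_\phi(\tau):=\|z'T(z')\phi\|_b.
\end{equation}
Now $z'T(z')\phi$ is the Laplace transform of $S'(t)\phi$. By \eqref{en} for the damping $b$, Plancherel's theorem and the Riemann--Lebesgue lemma,
\[
\int_\R Q_\phi(\tau)^2d\tau\le\pi\|\phi\|^2,\qquad Q_\phi(\tau)\to0\quad(|\tau|\to\infty).
\]

Fix $g$ with $\|g\|=1$ and let $\Phi(z)=(T(z)(f+zu_0),g)$. By \eqref{Q}, $\Phi(z)\to0$ as $|z|\to\infty$ in $\Pi$. By symmetry of $T$,
\[
\Phi'(z)=(u_0,Tg)-\big((b+2z)T(f+zu_0),\,Tg\big).
\]
So on $\Pi$,
\[
|\Phi'(z)|\le C\mu^{-1/2}|\tau|^{-1}\|u_0\|Q_g+C\mu^{-1}\big(\mu^{-1}Q_f+Q_{u_0}\big)Q_g.
\]
The Schwarz inequality gives
\begin{equation}\label{L1}
\int_{|\tau|\ge\sigma}|\Phi'(-\sigma+i\tau)|\,d\tau\le C\mu^{-1}I.
\end{equation}
In particular $|\Phi(-\sigma\pm i\sigma)|\le C\mu^{-1}I$.

\textbf{Step 3: deformation of the contour.}
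The function $u$ is continuous and grows at most linearly. Hence $(u(t),g)$ is the Ces\`aro limit of $\frac1{2\pi i}\int_{\sigma-i\rho}^{\sigma+i\rho}e^{zt}\Phi(z)\,dz$ as $\rho\to\infty$. Note that $M/t<\sqrt2\sigma<\mu/6$. By Steps 1 and 2, we can move the path to the union of $\Gamma\cap\{|z|\le\sqrt2\sigma\}$ and the half-lines $\{-\sigma+i\tau:|\tau|\ge\sigma\}$.

Integrate by parts on the half-lines and use \eqref{L1}. Their integrals converge and are bounded by
\[
C(\mu t)^{-1}e^{-\sigma t}I\le C\Big(\frac{10M}{\mu t}\Big)^MI.
\]
On $\Gamma\cap\{|z|\le\sqrt2\sigma\}$ we use \eqref{neu}. On the rest of $\Gamma$ we have $15|z|/\mu\ge2$, so \eqref{Yb} gives
\[
\sum_{j<M}\|Y_j^b(z)\|\le3I|z|^{-1}(15|z|/\mu)^M.
\]
The lemma now follows from \eqref{tV} and \eqref{gam}.
\end{proof}

\subsection{Decaying damping}

\begin{proposition}\label{key}
Assume \eqref{A}. Let $L\ge t>0$, $\supp U\subset\overline{B_L}$ and $\mu=a_1\lr{2L}^{-\alpha}$. If $\mu t\ge2^{10}M$, then
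\[
\|\cR_{M-1}(t)\|\le\Big(\frac{C_0M}{\mu t}\Big)^MI
\]
with an absolute constant $C_0$.
\end{proposition}

\begin{proof}
Let $b=\max\{a,\mu\}$. Then $b=a$ on $\overline{B_{2L}}$, and $u$ is supported in this ball up to time $t$. So $u(t)$ is also the solution for the damping $b$, and Lemma \ref{pos} applies to it. It remains to compare $\tV_j^b$ with $\tV_j$ for $j<M$.

Let $p=\max\{1,|x|/L\}$ and $q=\sqrt{M\mu t}/16$, so that $q\ge2M$. We have
\[
a,b\ge\mu p^{-\alpha},\qquad0\le b-a\le\mu\one_{\{|x|>2L\}}\le\mu2^{-q}p^q.
\]
For $z\in\Gamma$ we have $L\sqrt{\mu|z|}\ge16q$. Hence Lemma \ref{res} applies to $R_a(z)$ and $R_b(z)$ for all $0\le s\le q+M$. Let $\phi$ be supported in $\overline{B_L}$, where $p=1$. The resolvent identity gives
\[
(R_a^{j+1}-R_b^{j+1})\phi=z\sum_{i=0}^jR_a^{i+1}(b-a)R_b^{j-i+1}\phi.
\]
Estimate each product from the left, starting with $s=0$. Each resolvent raises the exponent of $p$ by $\alpha$, and the factor $b-a$ raises it by $q$. For $j<M$ we obtain
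\[
\|(R_a^{j+1}-R_b^{j+1})\phi\|\le5(j+1)2^{-q}\Big(\frac5{\mu|z|}\Big)^{j+1}\|\phi\|.
\]
On $\Gamma$ we have $|z|t/M\ge\max\{1,5|z|/\mu\}$. Thus \eqref{Y} yields
\[
\sum_{j<M}\|Y_j^a(z)-Y_j^b(z)\|\le25M^22^{-q}\frac I{|z|}\Big(\frac{|z|t}M\Big)^M.
\]
By \eqref{gam}, $\sum_{j<M}\|\tV_j(t)-\tV_j^b(t)\|\le C^M2^{-q}I$. Finally,
\[
2^{-q}\le\frac{(2M)!}{(q\log2)^{2M}}\le\Big(\frac{CM}{\mu t}\Big)^M.\qedhere
\]
\end{proof}

\section{Proof of the asymptotic expansion}

\begin{proof}[Proof of Theorem \ref{T1}]
Only \eqref{T1b} remains. For $t$ in a bounded interval it follows from \eqref{en} and \eqref{pb2}, so let $t$ be large. We normalize $\|U\|_m=1$. Fix an integer $M>n$ such that
\begin{equation}\label{M}
t^{\alpha-(1-\alpha)M}\le Ct^{-(n+1)\kappa}d_m(t),
\end{equation}
and such that $M\alpha>m$ if $\alpha>0$.

If $\alpha=0$, apply Lemma \ref{pos} with $b=a$ and $\mu=a_1$, and use \eqref{pb2} for $n<j<M$. This gives \eqref{T1b}.

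Let $\alpha>0$. Choose $\delta>0$ so small that $a_1\lr{2L}^{-\alpha}t\ge2^{10}M$ whenever $1\le L\le2\delta t^{1/\alpha}$. For large $t$ there is an integer $k_0\ge0$ such that $\Lambda=2^{k_0}t$ lies in $[\delta t^{1/\alpha},2\delta t^{1/\alpha})$. By linearity, we may treat separately the parts of $U$ outside and inside $B_\Lambda$.

\textbf{Step 1: data vanishing in $B_\Lambda$.}
Here $t\le C\lr{x}^\alpha$ on the support of $U$. By \eqref{en} and \eqref{u},
\[
\|u(t)\|\le\|u_0\|+t\|f\|\le C\Lambda^{-m}\le Ct^{-m/\alpha}.
\]
Since $\Lambda\ge\ell$ and $m\ge n\alpha$, \eqref{pb} gives, for $j\le n$,
\[
\|\tV_j(t)\|\le Ct^{-j}\Lambda^{j\alpha-m}\le Ct^{-m/\alpha}.
\]

\textbf{Step 2: data vanishing outside $B_\Lambda$.}
Split $U$ into its parts on $B_t$ and on the shells $2^{k-1}t\le|x|<2^kt$, $1\le k\le k_0$. Apply Proposition \ref{key} to them with $L=t$ and $L=2^kt$, respectively. For the first part $I\le Ct^\alpha$, and for the others $I\le CL^{-m}$. As $M\alpha>m$,
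\[
\|\cR_{M-1}(t)\|\le Ct^{\alpha-(1-\alpha)M}+Ct^{-M}\sum_{k=1}^{k_0}(2^kt)^{M\alpha-m}\le Ct^{\alpha-(1-\alpha)M}+Ct^{-m/\alpha}.
\]
Now let $n<j<M$. If $j\alpha\le m$, then \eqref{pb2} bounds $\|\tV_j(t)\|$ by $Ct^{-(n+1)\kappa}d_m(t)$. If $j\alpha>m$, the last term of \eqref{pb} is at most $Ct^{-j}\Lambda^{j\alpha-m}\le Ct^{-m/\alpha}$. Since $\cR_n=\cR_{M-1}+\sum_{n<j<M}\tV_j$, \eqref{M} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T3}]
Apply Proposition \ref{key} with $L=t$ and $M=n(t)+1$. We have $\mu t\ge a_13^{-\alpha}t^{1-\alpha}$ for $t\ge1$. If $\ep$ is small and $t$ is large, then $\mu t\ge\max\{2^{10},eC_0\}M$. Therefore
\[
\|\cR_{n(t)}(t)\|\le e^{-M}I\le Ct^\alpha e^{-\ep t^{1-\alpha}}\|U\|_0.\qedhere
\]
\end{proof}

\section{Optimality of the expansion}
In this section we assume \eqref{A} and \eqref{S}.

\subsection{Self-similar profiles}
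Let $a_\infty(y)=a_0|y|^{-\alpha}$, and let $W_{j,\infty}^{(k)}$ be the operators of $(a_\infty,\R^N)$. This pair satisfies \eqref{B} and is invariant under the scaling in \eqref{sc2}. For $g\in L^2$, Lemma \ref{sup} shows that $W_{j,\infty}^{(k)}(t)g$ is locally bounded and has Laplacian in $L^N_{\rm loc}$. Hence it is continuous, and its value at the origin is a bounded functional of $g$. Define $F_j(t)\in L^2(\R^N)$ by
\[
(F_j(t),g)=[W_{j,\infty}(t)g](0).
\]
The bounds hold for every $k$, locally uniformly in $t$. So $F_j$ is smooth in $t$, and $\pa_t^kF_j$ represents $W_{j,\infty}^{(k)}$ in the same way.

Recall that $\theta_0=0$ unless $\kappa=1$. Then \eqref{sc2} gives
\begin{equation}\label{ss}
P_j(x,t)=t^{-j\kappa}\ell^{\alpha-N}P_j(x/\ell,1),\qquad\|P_j(t)\|=t^{-j\kappa}\ell^{-m_*}\|P_j(1)\|.
\end{equation}

\begin{lemma}\label{nz}
If $\theta_1\ne0$, then $P_j(1)\ne0$ for every $j\ge0$. In particular $F_j(1)\ne0$.
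\end{lemma}

\begin{proof}
We first identify $F_0$. Let
\[
G(x,t)=c\,t^{-\frac{N-\alpha}{2-\alpha}}\exp\Big(-\frac{a_0|x|^{2-\alpha}}{(2-\alpha)^2t}\Big),\qquad\int a_\infty G\,dx=1.
\]
This function is smooth in $t>0$ with values in $H^1$ and solves $a_\infty\pa_tG=\Delta G$. Let $A=a_\infty^{-1}\Delta$ be the self-adjoint operator in $L^2(a_\infty dx)$ with form domain $\cV$. Then $e^{tA}G(s)=G(t+s)$. For $g\in C_0^\infty(\R^N\setminus\{0\})$ we also have $W_{0,\infty}(t)g=e^{tA}(g/a_\infty)$. Therefore
\[
(a_\infty G(s),W_{0,\infty}(t)g)=(G(t+s),g).
\]
As $s\to0$, the probability measure $a_\infty G(s)\,dx$ concentrates at the origin, and $G(s)\to0$ in $L^2(\{|x|>1\},a_\infty dx)$. Hence $F_0=G$, and $P_0(1)\ne0$.

For $g$ as above, $R_{a_\infty}(z)(za_\infty g-\Delta g)=g$. Inserting this in \eqref{W} and evaluating at the origin, we find $\Delta F_j=a_\infty\pa_tF_j+\pa_t^2F_{j-1}$ in $\R^N\setminus\{0\}$. Thus, in the same set,
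\[
\Delta P_j=a_\infty\pa_tP_j+\pa_t^2P_{j-1}\qquad(j\ge1).
\]
Suppose $P_j(1)=0$ for some $j\ge1$. By \eqref{ss}, $P_j\equiv0$, so $P_{j-1}(x,t)=v_0(x)+tv_1(x)$ with $v_0,v_1\in L^2$. By \eqref{ss} again, $v_0$ and $v_1$ are homogeneous functions. A homogeneous function in $L^2(\R^N)$ is zero, so $P_{j-1}\equiv0$. Repeating this, we get $P_0\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{inner}
Let $\ell_i\to\infty$, and let $g_i\rightharpoonup g$ in $L^2(\R^N)$ be real. Put $w_i=W_{j,\ell_i}^{(k)}(1)g_i$ and $\gamma=(\pa_t^kF_j(1),g)$. For every $\ep>0$ there is $\delta\in(0,1)$ such that, for large $i$,
\[
|h(\ell_i)w_i(x/\ell_i)-\gamma h_\Omega(x)|\le\ep h(|x|)\qquad(|x|<\delta\ell_i).
\]
Here $\delta$ can be chosen independently of the sequence $(\ell_i)$.
\end{lemma}

\begin{proof}
Let $w=W_{j,\infty}^{(k)}(1)g$, so that $w(0)=\gamma$. By dominated convergence, $a_{\ell_i}\to a_\infty$ in $L^N_{\rm loc}$. Lemma \ref{stab} and symmetry give $w_i\to w$ in the sense of distributions. By Lemma \ref{sup} and interior elliptic estimates, the convergence is locally uniform in $\R^N\setminus\{0\}$.

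Let $L=\delta\ell_i$ and $v(x)=|w_i(x/\ell_i)-\gamma h_\Omega(x)/h(\ell_i)|$. On $\pa B_L$ we have
\[
v\le\max_{|y|=\delta}|w(y)-w(0)|+o(1)\qquad(i\to\infty).
\]
By Lemma \ref{sup} and \eqref{kato}, $-\Delta v\le C\delta^{2-\alpha}L^{\alpha-2}|x|^{-\alpha}$ in $B_L$. Apply Lemma \ref{bar}. Since $w$ is continuous and $h(\ell_i)/h(L)\to1$, the claim holds for small $\delta$.
\end{proof}

\subsection{A lower bound from travelling waves}

\begin{lemma}\label{wave}
Let $\omega$ be a unit vector with $x_0\cdot\omega\ge0$. Let $B$ be the unit ball centered at $x_0$, and suppose $B+\R\omega\subset\Omega$. For all $t\ge1$ and $n\ge0$ there is $U$ supported in $B$ with $\|U\|_0=1$ and
\[
\|\cR_n(t)\|\ge c\exp\Big(-C\int_0^t\lr{x_0+s\omega}^{-\alpha}ds\Big),
\]
where $c,C>0$ depend only on $a_2$ and $\alpha$.
\end{lemma}

\begin{proof}
We use complex data; the real or the imaginary part then gives a real example. Fix $\varphi\in C_0^\infty(B)$ with $\|\varphi\|=1$. Put $\phi_k=e^{ikx\cdot\omega}\varphi$ and $U=(\phi_k,-a\phi_k)$. Then $f=0$, $u(t)=S'(t)\phi_k$ and $1\le\|U\|_0\le1+a_2$. We have $\phi_k\rightharpoonup0$, and the embedding $H^{1,1}\subset L^2$ is compact. So \eqref{Wb} shows that each $\tV_j(t)=W_{j-1}^{(1)}(t)\phi_k$ tends to zero in $L^2$.

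Let $a^\eta$ be a mollification of $a$ at scale $\eta\le1$, so that $0\le a^\eta\le C\lr{x}^{-\alpha}$. Define
\begin{align*}
A_\pm(x,s)&=\varphi(x\mp s\omega)\exp\Big(-\frac12\int_0^sa^\eta(x\mp s'\omega)\,ds'\Big),\\
v_k(x,s)&=\frac1{2ik}\big(e^{ik(x\cdot\omega+s)}A_--e^{ik(x\cdot\omega-s)}A_+\big).
\end{align*}
Then $2(\pa_s\pm\omega\cdot\nabla)A_\pm+a^\eta A_\pm=0$. For fixed $\eta$ and $0\le s\le t$, it follows that $v_k(0)=0$ and
\begin{gather*}
\pa_sv_k=\tfrac12\big(e^{ik(x\cdot\omega+s)}A_-+e^{ik(x\cdot\omega-s)}A_+\big)+O(1/k),\\
(\pa_s^2-\Delta+a\pa_s)v_k=(a-a^\eta)\pa_sv_k+O(1/k).
\end{gather*}
All these functions are supported in a compact set $\mathcal K\subset\Omega$ independent of $k$ and $\eta$. By \eqref{en} and Duhamel's formula,
\[
\limsup_{k\to\infty}\|S'(t)\phi_k-\pa_sv_k(t)\|\le t\|\varphi\|_{L^\infty}\|a-a^\eta\|_{L^2(\mathcal K)}.
\]
For $t\ge1$ the supports of $A_+(t)$ and $A_-(t)$ are disjoint, and
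\[
\|A_+(t)\|\ge\exp\Big(-C\int_0^t\lr{x_0+s\omega}^{-\alpha}ds\Big).
\]
Choose $\eta$ small and then $k$ large.
\end{proof}

Under \eqref{S}, the lemma applies with any sufficiently large value of $|x_0|$. Take $x_0\perp\omega$ if $N\ge2$, and $x_0=|x_0|\omega$ if $N=1$. Since $|x_0+s\omega|\ge\max\{|x_0|,s\}$,
\begin{equation}\label{ray}
\int_0^t\lr{x_0+s\omega}^{-\alpha}ds\le\min\Big\{t|x_0|^{-\alpha},\ \frac{t^{1-\alpha}}{1-\alpha}\Big\}.
\end{equation}
With $x_0$ fixed, this completes the proof of Theorem \ref{T3}.

\subsection{Proof of Theorem \ref{T2}}

\textbf{Proof of (i).}
The upper bound is Theorem \ref{T1}. If $\alpha>0$, apply Lemma \ref{wave} and \eqref{ray} with $|x_0|=t^{1/\alpha}$. The resulting data satisfy $\|U\|_m\le Ct^{m/\alpha}$, so $E_{n,m}(t)\ge ct^{-m/\alpha}$.

For the other term, let $\gamma=\|F_{n+1}(1)\|$, which is positive by Lemma \ref{nz}. Put $g=F_{n+1}(1)/\gamma$ and $w_\ell=W_{n+1,\ell}(1)g$. Choose $\rho_1$ so that $\{|x|>\rho_1\}\subset\Omega$ and $h_\Omega\ge h(|x|)/2$ there. By Lemma \ref{inner} with $\ep=\gamma/4$, for all large $t$,
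\[
h(\ell)w_\ell(x/\ell)\ge\frac\gamma4h(|x|)\qquad\text{on }Z=\{\rho_1<|x|<\delta\ell\}.
\]
Take $u_0=0$ and $u_1=\lr{x}^{-2(m+\alpha)}h(|x|)\one_Z$. Then $\|U\|_m=\|\lr{x}^{-m-\alpha}h(|x|)\|_{L^2(Z)}$. For large $t$, \eqref{dm} remains true with $Z$ in place of $B_\ell$. So \eqref{dual} gives
\[
\|\tV_{n+1}(t)\|\ge\frac\gamma4\,t^{-(n+1)\kappa}\frac{\ell^{-m_*}}{h(\ell)}\|U\|_m^2\ge c\,t^{-(n+1)\kappa}d_m(t)\|U\|_m.
\]
These data are supported in $B_\ell\subset B_t$. Proposition \ref{key} with $L=t$ and a large fixed $M$, together with \eqref{pb} for $n+2\le j<M$, yields
\[
\|\cR_{n+1}(t)\|\le Ct^{-(n+2)\kappa}d_m(t)\|U\|_m.
\]
Since $\cR_n=\tV_{n+1}+\cR_{n+1}$, assertion (i) follows.

\textbf{Proof of (ii).}
Here $n\ge1$ and $\alpha>0$. Fix $t$ and let $\rho=|x_0|\to\infty$. Put $\beta=a_0\rho^{-\alpha}$ and $\lambda=(t/\beta)^{1/2}=o(\rho)$. The coefficient in \eqref{sc} is $b_*(y)=a(x_0+\lambda y)/\beta$. It tends to $1$ locally uniformly, and $b_*\ge c\lr{y}^{-\alpha}$. The sets $\cO_*$ eventually contain any given compact set.

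Fix $0\ne g\in C_0^\infty(\R^N)$, and take $u_0=0$ and $u_1=\lambda^{-N/2}g((x-x_0)/\lambda)$. By \eqref{sc} and Lemma \ref{stab},
\[
\|\tV_j(t)\|=t^{-j}\beta^{-j-1}(\gamma_j+o(1)),\qquad\gamma_j=\Big\|\pa_s^{2j}\Big(\frac{s^j}{j!}e^{s\Delta}g\Big)\Big|_{s=1}\Big\|.
\]
The operator in the last norm has as its symbol a nonzero polynomial times $e^{-|\xi|^2}$, so $\gamma_j>0$. Also $\|u(t)\|\le t\|g\|$. Hence $\|\cR_n(t)\|\ge c\rho^{(n+1)\alpha}$ for large $\rho$, while $\|U\|_m\le C\rho^{m+\alpha}$. The quotient is unbounded when $m<n\alpha$.

\textbf{Proof of (iii).}
Since $m>m_*$ and $h_\Omega\le Ch(|x|)$, the numbers $\theta_0,\theta_1$ are continuous for the norm $\|\cdot\|_m$. By \eqref{best}, \eqref{ss} and density, we may assume that $U$ is real and compactly supported. Put $j=n+1$. Theorem \ref{T1}, with $j$ in place of $n$ and a large weight, gives
\[
\|\cR_n(t)-\tV_j(t)\|=O\big(t^{-(j+1)\kappa}d_m(t)\big).
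\]
By \eqref{ss}, it therefore suffices to show that
\[
Z_t(y):=t^{j\kappa}\ell^{N-\alpha}h(\ell)\tV_j(\ell y,t)\longrightarrow P_j(y,1)\quad\text{in }L^2(\R^N).
\]
Let $t_i\to\infty$ and $\ell_i=\ell(t_i)$, and let $g_i\rightharpoonup g$ in $L^2$ be real. By \eqref{tV}, symmetry and \eqref{sc2},
\[
(Z_{t_i},g_i)=h(\ell_i)\big(f,[W_{j,\ell_i}(1)g_i](\cdot/\ell_i)\big)+\ell_i^{-\alpha}h(\ell_i)\big(u_0,[W_{j-1,\ell_i}^{(1)}(1)g_i](\cdot/\ell_i)\big).
\]
By Lemma \ref{inner}, this tends to
\[
\theta_1(F_j(1),g)+\theta_0(\pa_tF_{j-1}(1),g)=(P_j(1),g).
\]
Thus $(Z_{t_i}-P_j(1),g_i)\to0$ for every weakly convergent sequence $(g_i)$. If $\|Z_{t_i}-P_j(1)\|$ stayed bounded away from zero, a weakly convergent subsequence of the normalized differences would contradict this. So $Z_t\to P_j(1)$ strongly. The remaining assertions follow from \eqref{ss} and Lemma \ref{nz}.\qed

\end{document}
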